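\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uL}{\underline{\mathcal{L}}}
\newcommand{\UC}{\mathrm{UC}}
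\newcommand{\Pf}{\mathbb{P}_{\mathrm{free}}}
\newcommand{\Pa}{\mathbb{P}_{\mathrm{avoid}}}
\newcommand{\LA}{\mathcal{L}^{\mathrm{Airy}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}[1]{\llbracket #1 \rrbracket}

\title[Tightness from the top curve]{Tightness for interlacing geometric random walk bridges from the top curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sequences of line ensembles that are locally distributed as interlacing geometric random walk bridges, on an arbitrary time interval. Dimitrov proved that such a sequence is tight if every curve is one-point tight at every time. We give a necessary and sufficient condition for tightness that involves only the top curve. In particular, the ensembles converge uniformly over compact sets to a Brownian Gibbsian line ensemble as soon as their top curves converge to its top curve in the finite-dimensional sense. No curvature assumption is made. We also show that Tracy--Widom limits for the top curve at three times imply tightness of all curves between these times, and that convergence to the parabolic Airy$_2$ process on one arbitrarily short interval implies tightness on the whole time interval. The proofs rest on a description of the limits in which curves escape to $-\infty$, and on an exact formula for the gap between consecutive curves.
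\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A \emph{Gibbsian line ensemble} is a random sequence of curves with a resampling rule: if finitely many curves are erased on a bounded time interval, then the missing pieces are conditionally distributed as independent bridges, reweighted by an interaction between neighbors. When the bridges are Brownian and are conditioned not to meet, the rule is called the \emph{Brownian Gibbs property}. The basic example, constructed by Corwin and Hammond \cite{CH14}, is the parabolic Airy line ensemble $\LA_i(t) = 2^{-1/2}(\cA_i(t) - t^2)$. Here $\cA$ is stationary and $\cA_1$ is the Airy$_2$ process.

The discrete ensembles in this paper consist of non-decreasing paths $L_i : \ZZ \to \ZZ$ that \emph{interlace},
\begin{equation}\label{Inter}
L_i(s-1) \geq L_{i+1}(s),
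\end{equation}
and they are resampled uniformly subject to these constraints. They arise from the Schur processes of \cite{OR03} and their half-space versions, where $L_1$ records last passage times in a geometric environment. We ask when a sequence of such ensembles is tight under diffusive scaling.

The known criteria are of two kinds. Those of the first kind require information about all curves. In \cite{CH14, DNV23} this information includes finite-dimensional convergence. Dimitrov \cite[Theorems 1.1 and 5.1]{Dim24} showed that, on any time interval, it is enough for every curve to be one-point tight at every time. His criterion and its variants are used in \cite{DY25, DZ25, DDY26}. Criteria of the second kind \cite{DFF21, DW21, Ser23} involve only the top curve, but they require this curve to follow a parabola on the whole real line. Together with the theorem of Dimitrov and Matetski \cite{DM21} that a Brownian Gibbsian line ensemble is determined by its top curve, they upgrade convergence of the top curve to $\LA_1$ on $\RR$ to convergence of the ensemble. They do not apply on a bounded interval, or to top curves that decay only linearly, as happens for the Airy wanderer line ensembles of \cite{Dim24a}.

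The obstacle, pointed out in \cite[Section 1.2]{Dim24}, is that the top curve may be tight while lower curves escape to $-\infty$. We show that such an escape can always be detected from the limiting law of the top curve.

\subsection{Main results}\label{Sec1.2}
Write $\ii{a,b} = [a,b] \cap \ZZ$. Fix a non-empty open interval $\Lambda = (\alpha, \beta) \subseteq \RR$ and $K \in \NN \cup \{\infty\}$, and put $\Sigma = \ii{1,K}$. For each $N$ let $\mathfrak{L}^N = \{L_i^N\}_{i \in \ii{1,K+1}}$ be random non-decreasing functions from $\ZZ$ to $\ZZ$, extended to $\RR$ by linear interpolation. The next two assumptions are in force throughout the paper.

\smallskip
\noindent\textbf{Assumption 1. (Scaling)} We are given $d_N, p_N > 0$ and $C_N \in \RR$ with $d_N \to \infty$ and $p_N d_N \to \infty$. We set $v_N = \sqrt{p_N(1+p_N)d_N}$.

\smallskip
\noindent\textbf{Assumption 2. (Interlacing Gibbs property)} There are integers $A_N < B_N$ and $K_N \in \Sigma$ with $A_N/d_N \to \alpha$, $B_N/d_N \to \beta$ and $K_N \to K$, for which the following holds. The paths $L_1^N, \dots, L^N_{K_N+1}$ interlace on $\ii{A_N, B_N}$. Given their values at $A_N$ and $B_N$ and the restriction of $L^N_{K_N+1}$ to $\ii{A_N,B_N}$, the restrictions of the first $K_N$ paths are uniformly distributed among all non-decreasing paths that interlace and agree with these data.

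\smallskip
The rescaled ensemble $\cL^N = \{\cL_i^N\}_{i \in \Sigma}$ and its values at lattice times are
\begin{equation}\label{Scale}
\cL_i^N(t) = v_N^{-1}\big(L_i^N(td_N) - p_N t d_N - C_N\big), \qquad X_i^N(t) = \cL_i^N\big(\lfloor t d_N \rfloor/d_N\big).
\end{equation}
We give $C(\Sigma \times \Lambda)$ the topology of uniform convergence over compact sets. A random element of this space is called \emph{Brownian Gibbsian} if it has the partial Brownian Gibbs property of \cite[Definition 2.7]{DM21}, see Remark \ref{RemExt}. For $K = \infty$ this is the Brownian Gibbs property of \cite{CH14}.

\begin{theorem}\label{T1}
Under Assumptions 1 and 2 the following hold.
\begin{enumerate}
\item[(a)] The sequence $\cL^N$ is tight in $C(\Sigma \times \Lambda)$ if and only if $X_1^N(t)$ is tight for each $t \in \Lambda$ and every subsequential finite-dimensional limit of $X_1^N$ is distributed as the top curve of some $\Sigma$-indexed Brownian Gibbsian line ensemble on $\Lambda$. In that case all subsequential limits of $\cL^N$ are Brownian Gibbsian.
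\item[(b)] Let $\cM$ be a $\Sigma$-indexed Brownian Gibbsian line ensemble on $\Lambda$. Then $\cL^N \Rightarrow \cM$ in $C(\Sigma \times \Lambda)$ if and only if $X_1^N$ converges to $\cM_1$ in the finite-dimensional sense.
\end{enumerate}
\end{theorem}

No necessary and sufficient condition can be stated in terms of the limiting one-point laws of the top curve, see Proposition \ref{PropOnePoint}. These laws do give a sufficient condition. We say that a law $\mu$ on $\RR$ has a \emph{Gaussian component} if $\mu \geq c\gamma$ for some $c > 0$ and some non-degenerate Gaussian law $\gamma$. There is no such component if
\[
\liminf_{r \to \infty} r^{-2} \log \mu\big((-\infty, -r]\big) = -\infty,
\]
which is the case for the Tracy--Widom laws and their shifts and positive multiples. Random variables are \emph{tight from below} if their negative parts are tight.

\begin{theorem}\label{T2}
Suppose that Assumptions 1 and 2 hold, and that $X_1^N(t_j)$ is tight for three times $t_1 < t_2 < t_3$ in $\Lambda$. Suppose that for each $t \in \{t_1, t_3\}$ at least one of the following is true:
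\begin{enumerate}
\item[(i)] no subsequential limit law of $X_1^N(t)$ has a Gaussian component;
\item[(ii)] $X_k^N(t)$ is tight from below for every $k \in \Sigma$.
\end{enumerate}
Then $\cL^N$ is tight in $C(\Sigma \times (t_1,t_3))$, and its subsequential limits are Brownian Gibbsian.
\end{theorem}

Our third result carries tightness from a short window to all of $\Lambda$.

\begin{theorem}\label{T3}
Suppose that Assumptions 1 and 2 hold with $K = \infty$, and let $J \subseteq \Lambda$ be a non-empty open interval. Suppose that $\cL^N$ is tight in $C(\NN \times J)$, and that for some $s < u$ in $J$ every subsequential limit $\cM$ satisfies $\cM_n(u)/\cM_n(s) \to 1$ in probability as $n \to \infty$. Then $\cL^N$ is tight in $C(\NN \times \Lambda)$, and its subsequential limits are Brownian Gibbsian.

The hypotheses on $J$ are satisfied if $X_1^N$ converges to $\LA_1$ on $J$ in the finite-dimensional sense.
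\end{theorem}

\begin{remark}
Theorems 1.1 and 5.1 of \cite{Dim24} follow from Theorem \ref{T2}(ii) with constant $p_N$, on letting $t_1 \downarrow \alpha$ and $t_3 \uparrow \beta$. The range $p_Nd_N \to \infty$ cannot be enlarged: if $p_Nd_N$ stays bounded, then $X_1^N(t)$ lives on a lattice whose mesh is bounded below, so it cannot converge to a law with a density. Section \ref{Sec6} shows that in Theorem \ref{T2} the middle time cannot be dropped, that a condition is needed at both outer times, and that no Gaussian tail bound with a fixed constant can replace (i). Theorem \ref{T3} asserts only tightness; we do not identify the limit outside $J$.
\end{remark}

All three results come from Theorem \ref{TG}, which assumes only that the top curve is tight at three times. We regard the curves as upper semicontinuous functions that may take infinite values, so that subsequential limits always exist. In any limit, the $k$-th curve is finite on a random interval, and inside this interval it is continuous and has the Brownian Gibbs property. For $K = \infty$ there is at most one time in $\Lambda$ at which curves appear or disappear.

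We then show that these possibly degenerate limits are still determined by their top curve. The tool is an identity, Proposition \ref{PropGap}, whose simplest case is
\[
\PP\big(\cL_1 - \cL_2 > \phi \text{ on } [a,b]\big) = \EE \exp\Big(-\int_a^b \phi' \, d\cL_1 - \frac12 \int_a^b \phi'(t)^2 \, dt\Big)
\]
for piecewise linear $\phi \geq 0$ vanishing at $a$ and $b$. Hence a degenerate limit never has the same top curve as a non-degenerate ensemble, and this gives Theorem \ref{T1}.

Several ingredients are borrowed. Resampling between stopping times, and the resulting bound on the maximum, are from \cite{CH14}. We separate the curves by lowering the floor to a single point, which is the idea of \cite[Lemma 4.1]{Dim24}. Our uniqueness statement extends that of \cite{DM21} and, like it, is proved by induction on the curves, with the identity above replacing their asymptotic analysis of observables. The identity is an application of the Cameron--Martin formula; for related comparisons of line ensembles with Wiener measure see \cite{Dau24}. The hypograph topology is familiar from the KPZ fixed point \cite{MQR21}. Slopes that vary with $N$ were treated for specific models in \cite{DNV23}.

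\subsection{Outline}
Section \ref{Sec2} defines the limiting objects and states the properties of geometric and Brownian bridges that we use, three of which are proved in Appendix \ref{App}. Section \ref{Sec3} establishes path properties of subsequential limits. Section \ref{Sec4} contains the Gibbs property, the gap formula and uniqueness. The main theorems are proved in Section \ref{Sec5}. Section \ref{Sec6} gives an application to Brownian ensembles and the examples mentioned above.

\section{Basic definitions and results}\label{Sec2}

\subsection{Extended line ensembles}
Let $W_k^\circ = \{\vec x \in \RR^k : x_1 > \dots > x_k\}$. We write $\Pf^{a,b,\vec x,\vec y}$ for the law of $k$ independent Brownian bridges $B_i$ with diffusion parameter $1$ from $(a,x_i)$ to $(b,y_i)$. Suppose that $\vec x, \vec y \in W_k^\circ$ and that $g : [a,b] \to [-\infty,\infty)$ is upper semicontinuous, with $g(a) < x_k$ and $g(b) < y_k$. The event $\{B_1 > \dots > B_k > g \text{ on } [a,b]\}$ is then a non-empty open set of paths with these endpoints, so it has positive probability. We denote the law conditioned on it by $\Pa^{a,b,\vec x,\vec y,g}$, and omit $g$ when $g \equiv -\infty$. Adding an affine function to all the data adds the same function to the curves.

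Let $B$ be a bridge from $(0,0)$ to $(T,0)$. The quantity $\rho(\epsilon,T) = \PP(\max |B| < \epsilon)$ is positive and non-increasing in $T$. For $z, \delta > 0$ we also have
\begin{equation}\label{BTail}
\PP\big(B(t) \geq z \text{ for some $t$ within distance $\delta$ of } \{0,T\}\big) \leq 4e^{-z^2/(8\delta)}.
\end{equation}
Indeed, we may assume $\delta \leq T$ and write $B(t) = W(t) - tW(T)/T$ for a Brownian motion $W$. Each of $\max_{[0,\delta]} W$ and $-\delta W(T)/T$ exceeds $z/2$ with probability at most $e^{-z^2/(8\delta)}$, and the right end is symmetric.

For an open set $O \subseteq \RR$, let $\UC(O)$ be the set of upper semicontinuous functions $O \to [-\infty,\infty]$ with the hypograph topology. Thus $f_N \to f$ means that for each $t \in O$
\begin{equation}\label{Hypo}
\limsup_N f_N(t_N) \leq f(t) \text{ for all } t_N \to t, \quad \text{and} \quad f_N(t_N) \to f(t) \text{ for some } t_N \to t.
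\end{equation}
This space is compact and metrizable, and its Borel $\sigma$-algebra is generated by the maxima over compact intervals, see \cite[Section 5.3]{Mol05}. By (\ref{Hypo}), weak inequalities pass to the limit, and restriction to an open subset is continuous. We write $\UC = \UC(\Lambda)$.

For a random element $\cL = \{\cL_k\}_{k \in \Sigma}$ of $\UC^\Sigma$ we put $D_k = \{t \in \Lambda : \cL_k(t) > -\infty\}$, and we let $I_k$ be the interior of $D_k$. For $[a,b] \subset \Lambda$, let $\cF(k,a,b)$ be the $\sigma$-algebra generated by the curves $\cL_i$ with $i > k$ and by the restrictions of $\cL_1, \dots, \cL_k$ to $\Lambda \setminus [a,b]$.

\begin{definition}\label{DefExt}
We call $\cL$ an \emph{extended ensemble} if the following hold almost surely.
\begin{enumerate}
\item[(E1)] We have $\infty > \cL_1 \geq \cL_2 \geq \cdots$. Each $D_k$ is an interval, possibly empty or a single point, and $\cL_k$ is continuous on $I_k$.
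\item[(E2)] For $k < K$ we have $\cL_{k+1} = \cL_k$ on $\Lambda \setminus I_k$, and every endpoint of $D_k$ that lies in $\Lambda$ is also an endpoint of $D_{k+1}$.
\item[(E3)] Fix $k < K$ and $[a,b] \subset \Lambda$. On the event $\{[a,b] \subset I_k\}$ we have $\cL_1 > \dots > \cL_{k+1}$ at $a$ and at $b$, and the conditional law of $(\cL_1, \dots, \cL_k)$ on $[a,b]$ given $\cF(k,a,b)$ is $\Pa^{a,b,\vec x,\vec y,g}$, where $x_i = \cL_i(a)$, $y_i = \cL_i(b)$ and $g = \cL_{k+1}$.
\end{enumerate}
\end{definition}

\begin{remark}\label{RemExt}
The event in (E3) says that $D_k$ meets both $(\alpha,a)$ and $(b,\beta)$, so it belongs to $\cF(k,a,b)$. On this event $\vec x$ and $\vec y$ are limits from outside $[a,b]$. Applying (E3) to rational intervals shows that $\cL_k > \cL_{k+1}$ on all of $I_k$.

The Brownian Gibbsian line ensembles are exactly the extended ensembles with $D_k = \Lambda$ for all $k$. The resampling rule of \cite{DM21} for a block of curves $j, \dots, k$ follows from (E3) by conditioning further on the first $j-1$ curves.
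\end{remark}

\subsection{Ordered geometric bridges}
A uniform law remains uniform under conditioning. So Assumption 2 persists if $K_N$ is decreased or $\Lambda$ is replaced by a subinterval, and we may assume that $K_N = o(d_N)$. We turn interlacing into ordering by shifting the $i$-th path by $i-1$ steps. For $i \leq K_N+1$ and $td_N \in [A_N, B_N - K_N]$ set
\begin{equation}\label{Shear}
\cR_i^N(t) = v_N^{-1}\big(L_i^N(td_N + i - 1) - p_N t d_N - C_N\big) = \cL_i^N\Big(t + \frac{i-1}{d_N}\Big) + (i-1)\frac{p_N}{v_N}.
\end{equation}
Extend these curves continuously by constants, and put $\cR_i^N = \cR^N_{K_N+1}$ for larger $i$. By (\ref{Inter}) we have $\cR_1^N \geq \cR_2^N \geq \cdots$. Since $p_N/v_N \leq d_N^{-1/2}$, the curves $\cR_i^N$ and $\cL_i^N$ have the same limits, both in $\UC$ and locally uniformly, and so do their negatives.

We call the points of $d_N^{-1}\ZZ$ \emph{grid times}, and write $t^N = \lfloor td_N \rfloor/d_N$. A height $x$ is \emph{admissible} at a grid time $t$ if $v_Nx + p_Ntd_N + C_N \in \ZZ$. Rounding to an admissible height causes an error of at most $1/v_N \to 0$. An \emph{$N$-path} is a non-decreasing integer path, interpolated and rescaled as in (\ref{Scale}). Given grid times $a < b$, admissible $\vec x, \vec y \in \RR^k$ and extended real functions $f, g$, let $\Omega_N(a,b,\vec x,\vec y,f,g)$ be the set of $k$-tuples of $N$-paths $Q_i$ from $(a,x_i)$ to $(b,y_i)$ with $f \geq Q_1 \geq \dots \geq Q_k \geq g$ at all grid times in $[a,b]$. If this finite set is non-empty, we write $\PP_N^{a,b,\vec x,\vec y,f,g}$ for the uniform law on it.

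\begin{lemma}\label{LemGibbs}
Let $j \leq k \leq K_N$, and let $a < b$ be grid times in $d_N^{-1}[A_N, B_N - K_N]$. Let $\cF_N(j,k,a,b)$ be generated by the values $\cR_i^N(t)$ with $(i,t) \notin \ii{j,k} \times (a,b)$. Given this $\sigma$-algebra, $(\cR_j^N, \dots, \cR_k^N)$ has law $\PP_N^{a,b,\vec x,\vec y,f,g}$ on $[a,b]$. Here $\vec x, \vec y$ are its values at $a, b$, while $f = \cR^N_{j-1}$ and $g = \cR^N_{k+1}$, with $\cR_0^N = \infty$.
\end{lemma}
\begin{proof}
The values being resampled are among those that are uniform in Assumption 2, so they remain uniform given all the others. The only constraints on them are monotonicity and (\ref{Inter}), and after the shift the latter is the ordering of the curves.
\end{proof}

\subsection{Some properties}
The next three lemmas are proved in Appendix \ref{App}. The first two extend the monotone coupling and the bridge convergence of \cite[Section 2.2]{Dim24}. To compare paths on different intervals, we extend them by constants and use the supremum norm.

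\begin{lemma}\label{LemMono}
Suppose that $\vec x \leq \vec x\,'$, $\vec y \leq \vec y\,'$, $f \leq f'$ and $g \leq g'$ coordinatewise. If both laws are defined, then $\PP_N^{a,b,\vec x,\vec y,f,g}$ is stochastically dominated by $\PP_N^{a,b,\vec x',\vec y',f',g'}$.
\end{lemma}

\begin{lemma}\label{LemConv}
Let $a,b,\vec x,\vec y,g$ be as in the definition of $\Pa^{a,b,\vec x,\vec y,g}$. Let $a_N \to a$ and $b_N \to b$ be grid times, and let $\vec x^N \to \vec x$ and $\vec y^N \to \vec y$ be admissible. Let $g_N$ be functions on the grid times in $[a_N,b_N]$. Assume that $\limsup g_N(t_N) \leq g(t)$ whenever $t_N \to t \in [a,b]$, and that for each $t \in (a,b)$ we have $g_N(t_N) \to g(t)$ for some $t_N \to t$. Then $\PP_N^{a_N,b_N,\vec x^N,\vec y^N,\infty,g_N}$ is defined for large $N$ and converges weakly to $\Pa^{a,b,\vec x,\vec y,g}$.
\end{lemma}

\begin{lemma}\label{LemMelon}
Fix $r \in (0,1)$ and $\lambda > 0$. As $n \to \infty$, uniformly over $T \geq \lambda$ and $\vec x, \vec y \in W_n^\circ \cap [-1,1]^n$,
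\[
\Pa^{0,T,\vec x,\vec y}\Big(\max_{i \leq n} \max_{[0,T]} |B_i| < 5\sqrt{nT} \ \text{ and } \ B_1(rT) > \sqrt{2nTr(1-r)}\Big) \to 1.
\]
\end{lemma}

\section{Estimates for subsequential limits}\label{Sec3}

In Sections \ref{Sec3} and \ref{Sec4.1} we assume that $X_1^N(t_j)$ is tight for three times $t_1 < t_2 < t_3$ in $\Lambda$. By compactness of $\UC$ and Skorokhod's theorem, every subsequence has a further subsequence along which the ensembles can be coupled so that almost surely
\begin{equation}\label{Coupling}
\cR_i^N \to \cL_i \quad \text{and} \quad -\cR_i^N \to -\uL_i \quad \text{in $\UC$, for all } i \in \ii{1,K+1}.
\end{equation}
We work along such a subsequence, on a complete probability space. Thus $\cL_i(t)$ and $\uL_i(t)$ are the largest and smallest limits of $\cR_i^N(t_N)$ over all $t_N \to t$. Both are attained along grid times, because $\cR_i^N$ is linear between them. We repeatedly use Fatou's lemma in this form: if $E$ implies that $E_N$ occurs for all large $N$, then $\PP(E) \leq \liminf \PP(E_N)$.

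\subsection{Two comparison lemmas}
The first lemma bounds the curves from below between two times at which they are high. Fix $k \in \Sigma$, reals $x, y \leq H$, and $0 < \lambda \leq \lambda'$. Unless stated otherwise, $H = \max(x,y)$. Let $U_N, V_N$ be deterministic sets of grid times in a fixed compact subset of $\Lambda$, such that $\lambda \leq b - a \leq \lambda'$ for all $a \in U_N$, $b \in V_N$ and large $N$. Define
\[
S_N = \min\{t \in U_N : \cR_k^N(t) \geq x\}, \qquad T_N = \max\{t \in V_N : \cR_k^N(t) \geq y\},
\]
and let $O_N$ be the event that both sets are non-empty. On $O_N$, let $\ell_N$ be the affine function that agrees with $\min(\cR_k^N, H)$ at $S_N$ and $T_N$, and put
\[
\cW_i^N(r) = (\cR_i^N - \ell_N)\big(S_N + r(T_N - S_N)\big), \qquad r \in [0,1], \ i \leq k.
\]

\begin{lemma}\label{LemBelow}
Let $\epsilon > 0$ and $\vec e = (-i\epsilon/k)_{i=1}^k$. If $F \subseteq C([0,1])^k$ is closed and decreasing for the pointwise order, then
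\begin{equation}\label{Below}
\limsup_N \PP\big(O_N \cap \{\cW^N \in F\}\big) \leq \sup_{T \in [\lambda,\lambda']} \Pa^{0,T,\vec e,\vec e}\big(B(T\,\cdot) \in F\big).
\end{equation}
In particular, with $C = 4\rho(\epsilon/(2k),\lambda')^{-k}$, we have for all $z, \delta > 0$
\begin{equation}\label{Dip}
\limsup_N \PP\big(O_N \cap \{\cW_k^N(r) \leq -\epsilon - z \text{ for some $r$ with } \min(r,1-r) \leq \delta\}\big) \leq Ce^{-z^2/(8\delta\lambda')}.
\end{equation}
\end{lemma}
\begin{proof}
The event $\{S_N = a, T_N = b\}$ belongs to $\cF_N(1,k,a,b)$. On it, $x' = \ell_N(a) \in [x,H]$ and $y' = \ell_N(b) \in [y,H]$ are measurable for this $\sigma$-algebra, and the first $k$ curves are at least $x'$ at $a$ and at least $y'$ at $b$. Remove the floor, and lower the endpoints to $x' + e_i$ and $y' + e_i$, rounded down. By Lemmas \ref{LemGibbs} and \ref{LemMono} this can only increase the conditional probability that $\cW^N \in F$. So the probability in (\ref{Below}) is at most the supremum over $(a,b,x',y')$ of the corresponding probability for the lowered data.

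These parameters range over a compact set on which $b - a \geq \lambda$. Along any convergent sequence of them, Lemma \ref{LemConv} shows that the lowered laws are eventually defined, and that the normalized paths converge to $B(T\,\cdot)$ under $\Pa^{0,T,\vec e,\vec e}$ for some $T \in [\lambda,\lambda']$. Hence the lowered laws are defined for all parameters when $N$ is large, and (\ref{Below}) follows from the Portmanteau theorem.

Under $\Pf^{0,T,\vec e,\vec e}$ the bridges avoid each other if each stays within $\epsilon/(2k)$ of its mean. Combining this with (\ref{BTail}) gives (\ref{Dip}).
\end{proof}

\begin{lemma}\label{LemAbove}
Let $k \leq n$ be in $\Sigma$, let $a < c < b$ be in $\Lambda$, and let $h, z \in \RR$. Let $\vec x, \vec y \in W^\circ_{n-k+1}$ have last coordinates $x, y > h$. Then
\[
\PP\Big(\cL_k(a) < x, \ \cL_k(b) < y, \ \max_{[a,b]} \cL_{n+1} < h, \ \sup_{(c,b)} \cL_k > z\Big) \leq \Pa^{a,b,\vec x,\vec y,h}\Big(\max_{[c,b]} B_1 \geq z\Big).
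\]
The same holds with $(a,c)$ and $[a,c]$ in place of $(c,b)$ and $[c,b]$.
\end{lemma}
\begin{proof}
On the event on the left, (\ref{Hypo}) gives for all large $N$ that
\[
\cR_k^N(a^N) \leq x, \quad \cR_k^N(b^N) \leq y, \quad \max_{[a^N,b^N]} \cR^N_{n+1} \leq h, \quad \max_{[c,b^N]} \cR_k^N \geq z.
\]
The first three conditions are determined by $\cF_N(k,n,a^N,b^N)$, and the fourth is increasing. When the first three hold, we may remove the ceiling, raise the floor to $h$, and raise the endpoints to $\vec x$ and $\vec y$, rounded up. Lemmas \ref{LemGibbs}, \ref{LemMono} and \ref{LemConv} and the Portmanteau theorem give the bound. The proof for $(a,c)$ is identical.
\end{proof}

\subsection{Continuity of the curves}

\begin{proposition}\label{PropReg}
Almost surely $\cL_1 < \infty$ on $\Lambda$. Moreover, for each $k \in \Sigma$ the set $D_k$ is an interval, and $\cR_k^N \to \cL_k$ uniformly on compact subsets of $I_k$. In particular, (E1) holds.
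\end{proposition}
\begin{proof}
\textbf{Step 1.} We bound $\cL_1$ from above. Let $J \subset \Lambda$ be a compact interval with $t_1, t_3$ in its interior, and let $\eta > 0$. Choose $M$ with $\PP(|X_1^N(t_j)| \geq M) < \eta$ for all $N$ and $j$. Apply (\ref{Dip}) with $k = \epsilon = \delta = 1$, $\lambda' = |J|$, $U_N = \{t_1^N\}$, $x = -M$, $y = R > 0$, and $V_N$ the set of grid times $t \geq t_2^N$ in $J$. Choose $z$, independently of $R$, so that the right side of (\ref{Dip}) is less than $\eta$. On $O_N$,
\[
\ell_N(t_2^N) \geq -M + (R+M)(t_2^N - t_1^N)/|J|,
\]
and this exceeds $M + 1 + z$ when $R$ and $N$ are large. So $O_N \cap \{X_1^N(t_2) < M\}$ is contained in the event in (\ref{Dip}). Hence $\limsup \PP(\max_{V_N} \cR_1^N \geq R) \leq 3\eta$. The grid times $t \leq t_2^N$ are treated in the same way, using $t_3$. Therefore $\cL_1 \leq R$ on the interior of $J$ with probability at least $1 - 6\eta$.

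\smallskip
\textbf{Step 2.} We show that almost surely there are no $s < t < u$ with $s, u \in D_k$ and $\uL_k(t) = -\infty$. If there are, choose $M \in \NN$ with $\cL_k(s), \cL_k(u) > -M$. Choose also rational open intervals $U \ni s$ and $V \ni u$, with compact closures in $\Lambda$ and $\sup U < t < \inf V$. Let $U_N, V_N$ be their grid times, and take $x = y = -M$ and $\epsilon = \delta = 1$. For every $z$, the event in (\ref{Dip}) occurs for all large $N$. Letting $z \to \infty$, we get probability zero for each of the countably many choices of $(M,U,V)$. Thus $D_k$ is an interval and $\uL_k > -\infty$ on $I_k$.

\smallskip
\textbf{Step 3.} We show that almost surely $\uL_k = \cL_k$ on $I_k$. If this fails at $t \in I_k$, then there are rationals $a < a' < t < b' < b$ in $\Lambda$, and rationals $h$, $M$ and $\epsilon > 0$, such that
\begin{equation}\label{Jump}
\uL_k(t) < h - 3\epsilon, \qquad \cL_k(t) > h, \qquad \uL_k(a), \uL_k(b) > -M.
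\end{equation}
Fix these rationals, and put $\lambda = \frac12\min(a'-a, b-b')$ and $\lambda' = b - a + 1$. Cover $[a',b']$ by $n$ closed intervals of length $\gamma = (b'-a')/n$, and put $\delta = 2\gamma/\lambda$. For each of these intervals, with set of grid times $G_N$, consider the event in (\ref{Dip}) with $z = \epsilon$ and with
\[
(U_N, x, V_N, y) = (G_N, h, \{b^N\}, -M) \quad \text{or} \quad (U_N, x, V_N, y) = (\{a^N\}, -M, G_N, h).
\]
Take $n$ so large that $\delta|h+M| \leq \epsilon$.

If (\ref{Jump}) holds for some $t \in (a',b')$, then there are grid times $s_N, s_N' \to t$ with $\cR_k^N(s_N) > h$ and $\cR_k^N(s_N') < h - 3\epsilon$ for large $N$. Choose $G_N$ containing $s_N$. If $s_N < s_N'$, then with the first choice of parameters $s_N' \in [S_N, S_N + 2\gamma]$. Hence $\ell_N(s_N') \geq h - \epsilon$, and the corresponding event occurs. If $s_N' < s_N$, the same is true with the second choice. So for all large $N$ one of the $2n$ events occurs. The probability that (\ref{Jump}) holds for some $t$ is therefore at most $2nCe^{-\epsilon^2/(8\delta\lambda')}$, which tends to $0$ as $n \to \infty$.

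We conclude that $\cR_k^N(t_N) \to \cL_k(t) \in \RR$ whenever $t_N \to t \in I_k$. This is equivalent to locally uniform convergence on $I_k$ to a continuous function.
\end{proof}

\subsection{Behavior at the endpoints}

\begin{proposition}\label{PropEnds}
Property (E2) holds almost surely.
\end{proposition}
\begin{proof}
Fix $k < K$. Outside $D_k$ both $\cL_k$ and $\cL_{k+1}$ equal $-\infty$, so we only need to consider the endpoints of $D_k$. We treat a right endpoint $\tau \in \Lambda$; left endpoints are symmetric. We use Lemma \ref{LemAbove} with $n = k$. Its right side is then at most
\begin{equation}\label{OneCurve}
\Pf^{a,b,x,y}\big(\max\nolimits_{[c,b]} B \geq z\big) \big/ \rho\big(\min(x,y) - h, \, b - a\big).
\end{equation}

Suppose that $\cL_{k+1}(\tau) < \cL_k(\tau)$. By upper semicontinuity there are rationals $a < a' < \tau < b'$ in $\Lambda$, and rationals $h$, $\epsilon > 0$ and $x > h + \epsilon$, such that
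\[
\max\nolimits_{[a,b']} \cL_{k+1} < h, \qquad \cL_k(a) < x, \qquad \cL_k(\tau) > h + 3\epsilon.
\]
Fix these rationals, and divide $[a',b']$ into $m$ pieces of equal length $\delta/2$. If $b$ is the first division point strictly larger than $\tau$, then $\cL_k(b) = -\infty$. So the event in Lemma \ref{LemAbove} occurs with $c = b - \delta$, $y = h + \epsilon$ and $z = h + 3\epsilon$. For large $m$ and every division point $b$, we have $c > a$, and the mean of the bridge in (\ref{OneCurve}) is at most $h + 2\epsilon$ on $[c,b]$. By (\ref{BTail}) and a union bound over $b$, the probability is at most $4me^{-\epsilon^2/(8\delta)}/\rho(\epsilon, b'-a)$. This tends to $0$ as $m \to \infty$.

Suppose next that $\tau$ is not an endpoint of $D_{k+1}$. Since $D_{k+1} \subseteq D_k$, it is not in the closure of $D_{k+1}$. So there are rationals $a < c < \tau < b$ and $M \in \NN$ such that $\cL_{k+1} = -\infty$ on $[a,b]$, $\cL_k(a) < M$, $\cL_k(b) = -\infty$ and $\sup_{(c,b)} \cL_k > -M$. For every $R > 0$ the event in Lemma \ref{LemAbove} occurs with $x = M$, $z = -M$, $y = -R$ and $h = -R-1$. As $R \to \infty$, the bound (\ref{OneCurve}) tends to $0$.
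\end{proof}

By (E2), all right endpoints of the sets $D_k$, $k \in \Sigma$, that lie in $\Lambda$ coincide. We call their common value $\tau_+$, and set $\tau_+ = \beta$ if there are none. We define $\tau_-$ in the same way from left endpoints, with $\tau_- = \alpha$ if there are none.

\subsection{Curves of large index}
When $K = \infty$, a curve can only end if the curves of large index come close to it. This is the reason behind Theorem \ref{T3}. Below, convergence in probability \emph{on an event} refers to the measure $\PP$ restricted to that event. It suffices to check it on each member of a countable cover.

\begin{proposition}\label{PropDeep}
Let $K = \infty$, and let $U, V$ be open intervals with compact closures in $\Lambda$. The following hold as $n \to \infty$, as do their mirror images for $\tau_-$.
\begin{enumerate}
\item[(a)] $n^{-1/2}\sup_V \cL_n \to 0$ in probability on $\{\tau_+ \in V\}$.
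\item[(b)] $n^{-1/2}\sup_U \cL_n \to -\infty$ in probability on $\{\sup U < \tau_+ < \beta\}$.
\item[(c)] Let $s < u < \inf V$, and suppose that almost surely $s, u \in I_n$ for all $n$. Then there is $\kappa < 1$ such that $\PP\big(\tau_+ \in V, \ \cL_n(u)/\cL_n(s) > \kappa\big) \to 0$.
\end{enumerate}
Moreover, $\PP(\alpha < \tau_- < \tau_+ < \beta) = 0$.
\end{proposition}
\begin{proof}
(a) The upper bound follows from $\cL_n \leq \cL_1 < \infty$. For the lower bound fix $\epsilon > 0$. The event $\{\tau_+ \in V\}$ is covered by countably many events of the form
\[
G = \big\{\cL_k(a) < M, \ \cL_k(b) = -\infty, \ \sup\nolimits_{(c,b)} \cL_k > -M\big\},
\]
where $k, M \in \NN$, $[a,b] \subset V$ is rational, $b - a \leq \epsilon^2$ and $c = (a+b)/2$. Apply Lemma \ref{LemAbove} to the curves $k, \dots, n-1$ with
\[
x = M, \qquad y = -12\epsilon\sqrt n, \qquad h = -18\epsilon\sqrt n, \qquad z = -M,
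\]
and with all coordinates of $\vec x$ and $\vec y$ in $[x,x+1]$ and $[y,y+1]$. Consider first the avoiding bridges without the floor. By Lemma \ref{LemMelon}, with probability tending to one they stay within $5\epsilon\sqrt n$ of the segment from $(a,x)$ to $(b,y)$. On this event they stay above $h$, and on $[c,b]$ they stay below $M/2 - \epsilon\sqrt n$, which is less than $z$ for large $n$. Hence the right side of Lemma \ref{LemAbove} tends to $0$, and $\PP(G \cap \{\sup_V \cL_n < -18\epsilon\sqrt n\}) \to 0$.

(b) It suffices to work on $\{\tau_+ \in V\}$ for a rational $V$ with $\lambda = \inf V - \sup U > 0$. Let $J$ be the closed convex hull of $U \cup V$, and let $\lambda' = |J|$. Given $R > 0$, choose $\delta \in (0,1/2)$ so small that $\delta R \leq \eta$, where $\eta = \frac13\sqrt{\lambda\delta}$. Apply (\ref{Below}) with $k = n$, $\epsilon = 1$, the grid times of $U$ and $V$, and
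\[
x = -R\sqrt n, \qquad y = -\eta\sqrt n, \qquad F = \{w : w_1(1-\delta) \leq 3\eta\sqrt n\}.
\]
By Lemma \ref{LemMelon}, the right side of (\ref{Below}) tends to $0$ as $n \to \infty$. At the time $S_N + (1-\delta)(T_N - S_N)$ the function $\ell_N$ is at least $-2\eta\sqrt n$. Therefore
\[
\PP\big(\sup\nolimits_U \cL_n > -R\sqrt n, \ \sup\nolimits_V \cL_n > -\eta\sqrt n, \ \max\nolimits_J \cL_1 < \eta\sqrt n\big) \to 0.
\]
On $\{\tau_+ \in V\}$ the last two conditions fail with vanishing probability, by (a) and Proposition \ref{PropReg}. This proves (b).

(c) Put $\kappa_0 = (\sup V - u)/(\sup V - s) < 1$. Apply (\ref{Below}) with $k = n$, $\epsilon = 1$, $U_N = \{s^N\}$, the grid times of $V$, $\lambda = \inf V - s$, $\lambda' = \sup V - s + 1$, and
\[
x = -M, \qquad y = -\sqrt n, \qquad H = 0, \qquad F = \{w : \min w_n \leq -5\sqrt{n\lambda'}\}.
\]
The right side of (\ref{Below}) does not depend on $M$, and it tends to $0$ as $n \to \infty$ by Lemma \ref{LemMelon}. If $-M < \cL_n(s) < 0$ and $\sup_V \cL_n > -\sqrt n$, then $O_N$ occurs for large $N$ and $\liminf_N \ell_N(u) \geq \kappa_0\cL_n(s) - \sqrt n$. Letting $N \to \infty$, then $M \to \infty$, and then $n \to \infty$, we obtain
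\[
\PP\Big(\cL_n(s) < 0, \ \sup\nolimits_V \cL_n > -\sqrt n, \ \cL_n(u) < \kappa_0\cL_n(s) - (1 + 5\sqrt{\lambda'})\sqrt n\Big) \to 0.
\]
By (b), $\cL_n(s)/\sqrt n \to -\infty$ in probability on $\{\tau_+ \in V\}$. Together with (a), this gives (c) for any $\kappa \in (\kappa_0,1)$.

The mirror images are proved in the same way. Finally, on $\{\tau_- \in U, \ \sup U < \tau_+ < \beta\}$ part (b) contradicts the mirror image of (a), so this event is null. Taking the union over rational $U$ gives the last claim.
\end{proof}

\section{Brownian Gibbs property and uniqueness}\label{Sec4}

\subsection{Resampling in the limit}\label{Sec4.1}
Fix $k < K$ and $[a,b] \subset \Lambda$. Let $[a_N,b_N]$ be the largest interval with grid endpoints inside $[a,b]$, and let $\cF_N = \cF_N(1,k,a_N,b_N)$. For every $A \in \cF(k,a,b)$ and all uniformly bounded random variables $\Xi_N$, we have
\begin{equation}\label{Transfer}
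\EE\big[\one_A\big(\Xi_N - \EE[\Xi_N \mid \cF_N]\big)\big] \to 0.
\end{equation}
To see this, let $Y_N$ consist of the curves $\cR_i^N$ with $i \in \Sigma$, $i > k$, and of the restrictions of the first $k$ curves to $\Lambda \setminus [a,b]$. Then $Y_N$ is $\cF_N$-measurable and converges almost surely, in a compact metric space, to a variable $Y$ that generates $\cF(k,a,b)$. The expectation in (\ref{Transfer}) vanishes if $\one_A$ is replaced by $\psi(Y_N)$ with $\psi$ continuous. Since $\psi(Y_N) \to \psi(Y)$, and $\one_A$ can be approximated in $L^1$ by such $\psi(Y)$, the claim follows.

\begin{lemma}\label{LemSep}
For fixed $k < K$ and $t \in \Lambda$, almost surely on $\{t \in I_k\}$ we have $\cL_k(t) > \cL_{k+1}(t)$.
\end{lemma}
\begin{proof}
Fix rationals $a < t < b$ in $\Lambda$, $M \in \NN$ and $\delta > 0$. Let
\[
A = \big\{[a,b] \subset I_k, \ \cL_k(a) > -M, \ \cL_k(b) > -M, \ -\infty < \cL_{k+1}(t) \leq M\big\}.
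\]
It suffices to show that $A \cap \{\cL_k(t) = \cL_{k+1}(t)\}$ is null. For $r \in \delta\ZZ$ put $A_r = A \cap \{r - \delta \leq \cL_{k+1}(t) < r\}$, which belongs to $\cF(k,a,b)$.

Fix an outcome in $A_r$, and choose grid times $s_N \to t$ with $\cR^N_{k+1}(s_N) \to \cL_{k+1}(t)$. In the conditional law given by Lemma \ref{LemGibbs}, lower the floor to $-\infty$ everywhere except at $s_N$. Lower both endpoint vectors to $\vec z = (-M-i)_{i=1}^k$, rounded down. Lemma \ref{LemConv} applies to the lowered data, with $g(t) = \cL_{k+1}(t)$ and $g = -\infty$ elsewhere. By Lemma \ref{LemMono},
\[
\limsup_N \PP\big(\cR_k^N(t) \leq r \mid \cF_N\big) \leq \frac{\Pf^{a,b,\vec z,\vec z}(r - \delta \leq B_k(t) \leq r)}{\Pf^{a,b,\vec z,\vec z}(B_1 > \dots > B_k \text{ on } [a,b], \ B_k(t) > M)} \leq C\delta,
\]
where $C$ does not depend on $r$, $\delta$ or the outcome.

On $A_r \cap \{\cL_k(t) = \cL_{k+1}(t)\}$ we have $\cR_k^N(t) \leq r$ for all large $N$. By (\ref{Transfer}) and Fatou's lemma, this event has probability at most $C\delta\,\PP(A_r)$. Now sum over $r$ and let $\delta \to 0$.
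\end{proof}

\begin{proposition}\label{PropGibbs}
Property (E3) holds.
\end{proposition}
\begin{proof}
On $\{[a,b] \subset I_k\}$, Lemma \ref{LemSep} gives the strict inequalities at $a$ and $b$. On this event, by Proposition \ref{PropReg} and (\ref{Coupling}), the endpoints and the floor of the conditional law given $\cF_N$ almost surely satisfy the hypotheses of Lemma \ref{LemConv}. Let $\Phi$ be a bounded continuous function of $k$ paths, and let $\Xi_N$ be its value at the restriction of $(\cR_1^N, \dots, \cR_k^N)$ to $[a_N,b_N]$. On the same event,
\[
\Xi_N \to \Phi\big((\cL_1, \dots, \cL_k)|_{[a,b]}\big) \qquad \text{and} \qquad \EE[\Xi_N \mid \cF_N] \to \int \Phi \, d\Pa^{a,b,\vec x,\vec y,g},
\]
with $\vec x, \vec y, g$ as in (E3). Apply (\ref{Transfer}) to each $A \in \cF(k,a,b)$ contained in $\{[a,b] \subset I_k\}$, and use bounded convergence.
\end{proof}

\subsection{A formula for the gap}
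In this subsection $\cL$ is an arbitrary extended ensemble. For piecewise linear $\phi$, the integral $\int \phi' \, d\cL_i$ is a finite linear combination of increments of $\cL_i$.

\begin{proposition}\label{PropGap}
Let $k < K$, $[a,b] \subset \Lambda$ and $A = \{[a,b] \subset I_k\}$. Let $\phi \geq 0$ be continuous, piecewise linear, and zero outside $(a,b)$. For every Borel function $F : \UC^k \to [0,\infty)$,
\begin{equation}\label{Gap}
\begin{split}
&\EE\Big[\one_A \, F(\cL_1, \dots, \cL_k) \, \one\{\cL_k - \cL_{k+1} > \phi \text{ on } [a,b]\}\Big] \\
&\qquad = \EE\Big[\one_A \, F(\cL_1 + \phi, \dots, \cL_k + \phi) \exp\Big(-\sum_{i=1}^k \int_a^b \phi' \, d\cL_i - \frac k2 \int_a^b \phi'(t)^2 \, dt\Big)\Big].
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
Condition on $\cF(k,a,b)$ and work on $A$, so that $F$ becomes a function of $k$ paths on $[a,b]$. Let $\vec x, \vec y, g$ be as in (E3), and write $\mathcal{E}(B)$ for the exponential in (\ref{Gap}) evaluated at $B$. Under $\Pf^{a,b,\vec x,\vec y}$, the Cameron--Martin formula states that $\EE[G(B)] = \EE[G(B + \phi)\mathcal{E}(B)]$ for all measurable $G \geq 0$, where $\phi$ is added to every coordinate. In particular,
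\[
\EE\big[F(B)\,\one\{B_1 > \dots > B_k > g + \phi\}\big] = \EE\big[F(B + \phi)\,\mathcal{E}(B)\,\one\{B_1 > \dots > B_k > g\}\big].
\]
Since $\phi \geq 0$, the event on the left is contained in the event on the right. Dividing by the probability of the latter turns both sides into expectations under $\Pa^{a,b,\vec x,\vec y,g}$. Now use (E3) and average.
\end{proof}

\begin{remark}
The right side of (\ref{Gap}) involves only the first $k$ curves. Take $F = 1$, and let $\phi$ be a tent function on $[a,b]$ whose height tends to infinity. The left side then decreases to the probability that $A$ occurs and $\cL_{k+1} = -\infty$ on $(a,b)$. So the formula detects the escape of the next curve.
\end{remark}

\begin{proposition}\label{PropUnique}
Two $\Sigma$-indexed extended ensembles on $\Lambda$ whose top curves have the same law are equal in law.
\end{proposition}
\begin{proof}
It suffices to show, for $k < K$, that the law of $(\cL_1, \dots, \cL_k)$ determines that of $(\cL_1, \dots, \cL_{k+1})$. For a compact rational interval $J \subset \Lambda$, define $\Gamma_J \in [0,\infty]$ by
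\[
\Gamma_J = \min\nolimits_J(\cL_k - \cL_{k+1}) \ \text{ if } J \subset I_k, \qquad \Gamma_J = 0 \ \text{ otherwise}.
\]
Fix such intervals $J_1, \dots, J_m$ and numbers $r_1, \dots, r_m > 0$. Put
\[
\phi_n(t) = \max_{j \leq m} r_j\big(1 - n\operatorname{dist}(t,J_j)\big)_+,
\]
and let $[a_n,b_n]$ be the convex hull of the support of $\phi_n$, which lies in $\Lambda$ for large $n$. On the open interval $I_k$, the function $\cL_k - \cL_{k+1}$ is lower semicontinuous and strictly positive. Hence, up to a null set, the events
\[
\big\{[a_n,b_n] \subset I_k \ \text{ and } \ \cL_k - \cL_{k+1} > \phi_n \text{ on } [a_n,b_n]\big\}
\]
increase to $E = \{\Gamma_{J_j} > r_j \text{ for all } j \leq m\}$. By (\ref{Gap}) and monotone convergence, $\EE[F(\cL_1, \dots, \cL_k)\one_E]$ is determined by the law of the first $k$ curves. The events $E$, together with the whole space, form a $\pi$-system that generates the $\sigma$-algebra of $\Gamma = (\Gamma_J)_J$. So the law of $(\cL_1, \dots, \cL_k, \Gamma)$ is determined.

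Finally, for every $t \in \Lambda$,
\[
\cL_{k+1}(t) = \cL_k(t) - \sup\{\Gamma_J : t \in J\}.
\]
This holds on $I_k$ by lower semicontinuity, and outside $I_k$ by (E2). The Borel map $(\cL_1, \dots, \cL_{k+1}) \mapsto (\cL_1, \dots, \cL_k, \Gamma)$ is therefore injective on a Borel set that has full measure for both ensembles. Its inverse is Borel by the Lusin--Souslin theorem \cite[Corollary 15.2]{Kec95}, which completes the proof.
\end{proof}

\section{General conditions for tightness}\label{Sec5}

We now state our most general result and deduce the theorems of Section \ref{Sec1.2} from it. Since $\UC^\Sigma$ is compact, $\cL^N$ always has subsequential weak limits in that space.

\begin{theorem}\label{TG}
Suppose that Assumptions 1 and 2 hold, and that $X_1^N(t)$ is tight for three distinct times $t \in \Lambda$.
\begin{enumerate}
\item[(a)] Every subsequential weak limit $\cL$ of $\cL^N$ in $\UC^\Sigma$ is an extended ensemble. If $K = \infty$, then almost surely at most one point of $\Lambda$ is an endpoint of some $D_k$.
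\item[(b)] Along such a subsequence there is a coupling in which almost surely, for each $k \in \Sigma$, $\cL_k^N \to \cL_k$ both in $\UC$ and uniformly on compact subsets of $I_k$.
\item[(c)] If $X_1^N$ converges in the finite-dimensional sense to a real-valued process $X$ on $\Lambda$, then the whole sequence $\cL^N$ converges weakly in $\UC^\Sigma$. The limit is the unique extended ensemble whose top curve is a continuous version of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Pass to a further subsequence as in (\ref{Coupling}). Propositions \ref{PropReg}, \ref{PropEnds} and \ref{PropGibbs} show that $\cL$ is an extended ensemble. If $\tau_-$ and $\tau_+$ both lie in $\Lambda$, then by (E2) they are the two endpoints of $D_k$ for large $k$, so $\tau_- \leq \tau_+$. For $K = \infty$, Proposition \ref{PropDeep} forces them to be equal. This proves (a).

For $k \in \Sigma$ we have $\uL_k = \cL_k$ on $I_k$, and $\uL_k = -\infty$ elsewhere by lower semicontinuity. Thus $\uL_k$ is a function of $\cL_k$. So the pairs $(\cL_k^N, -\cL_k^N)_{k \in \Sigma}$ converge in law along the original subsequence, and Skorokhod's theorem gives (b).

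In this coupling $\limsup X_k^N(t) \leq \cL_k(t)$, and $X_k^N(t) \to \cL_k(t)$ on $\{t \in I_k\}$. Consequently,
\begin{equation}\label{InD}
\text{if $X_k^N(t)$ is tight from below, then $t \in D_k$ almost surely.}
\end{equation}
In the situation of (c), every subsequential limit therefore has $D_1 = \Lambda$, and its top curve is a continuous version of $X$. By Proposition \ref{PropUnique}, all these limits have the same law.
\end{proof}

We do not claim that every extended ensemble arises as a limit. Parts (a) and (b) and Prokhorov's theorem have the following consequence for an open interval $J \subseteq \Lambda$.
\begin{enumerate}
\item[($*$)] If every subsequential limit almost surely has $J \subseteq D_k$ for all $k \in \Sigma$, then $\cL^N$ is tight in $C(\Sigma \times J)$, and its subsequential limits there are Brownian Gibbsian.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T1}]
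We begin with (b). Convergence in $C(\Sigma \times \Lambda)$ implies finite-dimensional convergence of $X_1^N$. Conversely, suppose that $X_1^N$ converges to $\cM_1$. Since $\cM$ is an extended ensemble, Theorem \ref{TG}(c) identifies it as the limit of $\cL^N$ in $\UC^\Sigma$. It has $I_k = \Lambda$ for all $k$, so Theorem \ref{TG}(b) gives convergence in $C(\Sigma \times \Lambda)$.

For (a), suppose first that $\cL^N$ is tight. Then so is each $X_1^N(t)$. A subsequential limit in $C(\Sigma \times \Lambda)$ is also a limit in $\UC^\Sigma$, so it is Brownian Gibbsian by Theorem \ref{TG}(a). Every subsequential limit of $X_1^N$ is distributed as the top curve of such a limit.

Conversely, suppose that the condition in (a) holds. Every subsequence has a further subsequence that converges in $\UC^\Sigma$. By (\ref{InD}) the limit has $D_1 = \Lambda$, so $X_1^N$ converges in the finite-dimensional sense along it. By the hypothesis and part (b), $\cL^N$ converges in $C(\Sigma \times \Lambda)$ along the same subsequence. Hence $\cL^N$ is tight.
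\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cL$ be a subsequential limit, coupled as in Theorem \ref{TG}(b), and let $t \in \{t_1,t_3\}$. Since each $D_k$ is an interval, by ($*$) it suffices to show that almost surely $t \in \overline{D_k}$ for all $k \in \Sigma$. In case (ii) this follows from (\ref{InD}).

In case (i), (\ref{InD}) gives $t \in D_1$. Suppose that $t \in \overline{D_k} \setminus \overline{D_{k+1}}$ with positive probability for some $k < K$. On this event (E2) shows that $t$ is not an endpoint of $D_k$, so $t \in I_k$. Hence there are rationals $a < t < b$ such that
\[
A = \big\{[a,b] \subset I_k, \ \cL_{k+1} = -\infty \text{ on } [a,b]\big\} \in \cF(k,a,b)
\]
has positive probability. By (E3), on $A$ the first $k$ curves are conditionally avoiding bridges on $[a,b]$ with no floor.

For free bridges, the average $\bar B = k^{-1}\sum_i B_i$ is independent of the differences $(B_i - \bar B)_i$, and avoidance depends only on these differences. So under $\PP(\,\cdot \mid A)$ we can write $\cL_1(t) = Y + Z$, where $Z$ is independent of $Y$ and is centered Gaussian with variance $\sigma^2 = (t-a)(b-t)/(k(b-a))$. Choose $M$ with $\PP(A \cap \{|Y| \leq M\}) > 0$. Since $(x-y)^2 \leq 2x^2 + 2M^2$ for $|y| \leq M$, we get
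\[
\PP\big(A \cap \{\cL_1(t) \in dx\}\big) \geq c\,e^{-x^2/\sigma^2}dx \qquad \text{for some } c > 0.
\]
Pass to a further subsequence along which the law of $X_1^N(t)$ converges to some $\mu$. As $X_1^N(t) \to \cL_1(t)$ on $A$, the law $\mu$ dominates the measure on the left. So it has a Gaussian component, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Tightness on $J$ allows us to apply Theorem \ref{TG}. Let $\cL$ be a subsequential limit in $\UC^{\NN}$. By (\ref{InD}), $J \subseteq I_n$ for all $n$. So the restriction of $\cL$ to $J$ is a subsequential limit in $C(\NN \times J)$, and $\cL_n(u)/\cL_n(s) \to 1$ in probability.

Proposition \ref{PropDeep}(c) now gives $\PP(\tau_+ \in V) = 0$ for every open interval $V$ with compact closure in $(u,\beta)$. Since $\tau_+ > u$, we get $\tau_+ = \beta$. The mirror image gives $\tau_- = \alpha$. Thus $D_n = \Lambda$ for all $n$, and ($*$) applies.

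Finally, suppose that $X_1^N$ converges to $\LA_1$ on $J$. The ensemble $\LA$ is Brownian Gibbsian by \cite[Theorem 3.1]{CH14}, so Theorem \ref{T1}(b), applied on $J$, gives $\cL^N \Rightarrow \LA$ in $C(\NN \times J)$. For fixed $t$, the number of points $\cA_n(t)$ above $-R$ has mean asymptotic to $2R^{3/2}/(3\pi)$ and variance $O(\log R)$, see \cite{Sos00}. Hence $n^{-2/3}\cA_n(t) \to -(3\pi/2)^{2/3}$ in probability, and the ratio condition holds for all $s < u$.
\end{proof}

\section{Applications and examples}\label{Sec6}

\subsection{Brownian Gibbsian line ensembles}
In this section $K = \infty$. The next lemma converts sequences of Brownian ensembles into sequences of geometric ones.

\begin{lemma}\label{LemReal}
Let $a_m < b_m$ be reals with $a_m \to \alpha$ and $b_m \to \beta$. Let $\cM^m$ consist of $m+1$ non-intersecting continuous curves on $[a_m,b_m]$. Suppose that, given their endpoints and the last curve, the first $m$ curves are avoiding Brownian bridges above the last one. Then there is a sequence $\mathfrak{L}^m$ satisfying Assumptions 1 and 2, coupled with $\cM^m$, such that
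\[
\max_{i \leq m} \sup_{[a_m,b_m]} \big(|\cL_i^m - \cM_i^m| + |X_i^m - \cM_i^m|\big) \to 0 \quad \text{in probability}.
\]
\end{lemma}
\begin{proof}
Fix $m$. We use slope $p = 1$, centering $C = 0$ and a time scale $d \to \infty$. Put $A = \lceil a_md \rceil$, $B = \lfloor b_md \rfloor$ and
\[
G(s) = \max_{r \in \ii{A,s}} \big\lfloor r + \sqrt{2d}\,\cM^m_{m+1}(r/d) \big\rfloor.
\]
This path is non-decreasing, and its rescaling converges uniformly to $\cM^m_{m+1}$. Round the endpoints of the first $m$ curves to admissible heights, and sample ordered integer paths $Q_1 \geq \dots \geq Q_m \geq Q_{m+1} = G$ uniformly with these data. If there are no such paths, let all $Q_i$ be zero. By Lemma \ref{LemConv}, the rescaled paths converge in law to $\cM^m$ as $d \to \infty$.

Extend the $Q_i$ by constants, put $L_i(s) = Q_i(s-i+1)$ for $i \leq m+1$, and put $L_i = 0$ for larger $i$. As in Lemma \ref{LemGibbs}, the conditions on the paths in Assumption 2 hold on $\ii{A+m,B}$ with $K_m = m$. It remains to choose $d = d_m \geq m^2$ so large that, in a Skorokhod coupling, the displayed error exceeds $1/m$ with probability at most $1/m$.
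\end{proof}

Combining Lemma \ref{LemReal} with Theorem \ref{T1}(b) turns the uniqueness theorem of \cite{DM21} into a continuity theorem.

\begin{corollary}
Let $\cM^m$ and $\cM$ be $\NN$-indexed Brownian Gibbsian line ensembles on $\Lambda$. If $\cM_1^m \to \cM_1$ in the finite-dimensional sense, then $\cM^m \Rightarrow \cM$ in $C(\NN \times \Lambda)$.
\end{corollary}

\subsection{Sharpness of the hypotheses}
By Lemma \ref{LemReal}, each of the following examples yields a sequence satisfying Assumptions 1 and 2 with the same limiting behavior.

\begin{example}[The middle time is needed]
On $\RR$, the ensembles
\[
m^{-1}\LA_i(m^2t) + 2^{-1/2}m^3 = 2^{-1/2}\big(m^{-1}\cA_i(m^2t) + m^3(1-t^2)\big)
\]
are Brownian Gibbsian. By stationarity of $\cA$, every curve tends in probability to $0$ at $t = \pm 1$, and to $+\infty$ at each $t \in (-1,1)$.
\end{example}

\begin{example}[Gaussian tails are not enough]\label{ExGauss}
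Let $\Lambda = (0,1)$ and fix $k$. For $m > k$ take $m$ avoiding bridges on $[0,1]$ above the constant floor $-(m+1)m$. Let the $i$-th bridge start and end at $k-i$ if $i \leq k$, and at $-im$ if $i > k$. With probability tending to one, $m$ free bridges all stay within $m/2$ of their means. So the first $k$ curves converge to $k$ avoiding bridges with no floor, and the others tend to $-\infty$.

The limiting top curve $X$ is at least the average of these $k$ bridges. At each time this average is Gaussian, with non-negative mean and variance at most $1/(4k)$. Thus $\PP(X(t) \leq -r) \leq e^{-2kr^2}$ for all $t$ and $r > 0$, where $k$ is as large as we like. Yet the sequence is not tight.
\end{example}

\begin{example}[Both outer times are needed]
Let $\Lambda = (-1,1)$ and $\mathcal{S}_i^m(t) = m^{-1}\LA_i(m^2t)$. The variable $\sup_s(\cA_1(s) - s^2)$ is a multiple of a GOE Tracy--Widom variable \cite{Joh03}, so the positive part of $\max_{[0,1]} \cA_1$ has a finite second moment. By stationarity and a union bound, $m^{-1}\max_{|s| \leq m^2} \cA_1(s) \to 0$ in probability. Hence $\mathcal{S}_i^m(t) \leq o(1) - 2^{-1/2}m^3t^2$ on $[-1,1]$, while $\mathcal{S}_i^m(0) \to 0$. So each $\mathcal{S}_i^m$ converges in $\UC$ to the function $\chi$ that equals $0$ at the origin and $-\infty$ elsewhere.

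Let $B$ be an independent bridge from $(-1,0)$ to $(1,0)$. Let $\cM^m$ be $(B, \mathcal{S}_1^m, \dots, \mathcal{S}_m^m)$, conditioned on $B > \mathcal{S}_1^m$ on $[-1,1]$. In the limit, the top curve is $B$ conditioned on $B(0) > 0$, and every other curve is $\chi$. The top curve is tight at all times, and both (i) and (ii) of Theorem \ref{T2} hold at $t = 0$, but the sequence is not tight on any interval. This also shows that the exceptional time in Theorem \ref{TG}(a) can occur.
\end{example}

\begin{proposition}\label{PropOnePoint}
There are two sequences satisfying Assumptions 1 and 2 with $\Lambda = (-1,1)$ and $K = \infty$, such that for every $t \in \Lambda$ the variables $X_1^N(t)$ have the same weak limit in both, and exactly one of the sequences is tight in $C(\NN \times \Lambda)$.
\end{proposition}
\begin{proof}
We first construct a random affine function $\ell$ such that $\ell(t) - t^2$ has a symmetric law for every $t \in (-1,1)$. We use the classical fact that the projections of a strictly $1$-stable vector are Cauchy, with a center that need not be linear in the direction \cite[Chapter 2]{ST94}.

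Let $Z$ be the L\'evy process with $\log \EE e^{\mathrm{i}\theta Z_1} = -|\theta| - \frac{2\mathrm{i}}{\pi}\theta\log|\theta|$. Put $f_t(u) = (t - \cos u)\cos u$ for $u \in [0,\pi]$, and $f_t(u) = 1$ for $u \in (\pi,3\pi/2]$. Then $\ell_0(t) = \int_0^{3\pi/2} f_t \, dZ$ is affine in $t$. Since $\int f_t = 0$,
\[
\log \EE e^{\mathrm{i}\theta\ell_0(t)} = -|\theta|\int |f_t| - \frac{2\mathrm{i}\theta}{\pi}\int f_t\log|f_t|.
\]
So $\ell_0(t)$ is Cauchy with center $-\frac2\pi\int f_t\log|f_t|$. On $[0,\pi]$ we have $f_t(u) = t\cos u - \frac12 - \frac12\cos 2u$, and for $t = \cos w$ we have the Fourier expansion
\[
\log|t - \cos u| = -\log 2 - 2\sum_{n \geq 1} n^{-1}\cos nw\cos nu.
\]
Since also $\int_0^\pi \cos u\log|\cos u| \, du = 0$, we find that $\int f_t\log|f_t| = -\pi t^2 + \frac\pi4(2t^2-1) + \text{const}$. The center is therefore $t^2 + c_0$ for a constant $c_0$, and we take $\ell = \ell_0 - c_0$.

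Now let $c = 2^{-1/2}$. Let $\xi$ be distributed as $\LA_1(0)$, let $G$ be centered Gaussian with variance $1/2$, and let $B$ be a bridge from $(-1,0)$ to $(1,0)$. Take $\LA, \ell, \xi, G, B$ to be independent, and put
\[
\cM_i(t) = \LA_i(t) + G + \tfrac c2\ell(t), \qquad X(t) = B(t) + tG + \xi - \tfrac c2\ell(t).
\]
The variable $B(t) + tG$ is centered Gaussian with variance $1/2$. By the symmetry of $\ell(t) - t^2$, both $\cM_1(t)$ and $X(t)$ are distributed as
\[
\xi + G + \tfrac c2\big(\ell(t) - t^2\big) - \tfrac c2t^2.
\]
The ensemble $\cM$ is Brownian Gibbsian, so Lemma \ref{LemReal} gives a sequence that converges to it. The process $X$ is a Brownian bridge plus an independent affine function. Take the construction of Example \ref{ExGauss} with $k = 1$ on $[-1,1]$, and add this affine function to all curves. The resulting top curves converge to $X$, while the second curves tend to $-\infty$.
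\end{proof}

\appendix
\section{Proofs of results from Section \ref{Sec2}}\label{App}

\subsection{Proof of Lemma \ref{LemMono}}
Let $\Omega$ and $\Omega'$ be the two sets of configurations, viewed as arrays of values at grid times. If $Q \in \Omega$ and $Q' \in \Omega'$, then the pointwise minimum $Q \wedge Q'$ lies in $\Omega$, and the pointwise maximum $Q \vee Q'$ lies in $\Omega'$. Daykin's inequality \cite{Day77} states that $|S||T| \leq |S \vee T||S \wedge T|$ for subsets $S, T$ of a finite distributive lattice. For an increasing event $E$, take $S = E \cap \Omega$ and $T = \Omega'$. This gives $|E \cap \Omega||\Omega'| \leq |E \cap \Omega'||\Omega|$, as required. \qed

\subsection{Proof of Lemma \ref{LemConv}}
\textbf{Step 1.} Suppose that $k = 1$ and that there is no floor. Before rescaling, the path has $n = (b_N - a_N)d_N$ steps and total increment $z = p_Nn + O(v_N)$. By Assumption 1,
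\[
v_N/(p_Nd_N) = \big((p_Nd_N)^{-1} + d_N^{-1}\big)^{1/2} \to 0.
\]
Hence $n, z \to \infty$, the mean step $m = z/n$ satisfies $m \sim p_N$, and $V = nm(1+m)$ satisfies $V \sim (b-a)v_N^2$.

The steps $\xi_1, \dots, \xi_n$ are uniform among non-negative integer vectors with sum $z$, so they are exchangeable. By \cite[Theorem 24.2]{Bil68}, the partial sum process of exchangeable variables converges to a standard Brownian bridge if, in probability, their sum tends to $0$, the sum of their squares tends to $1$, and their maximal modulus tends to $0$. We check this for the variables $(\xi_i - m)/\sqrt V$, whose sum is zero.

Using $\sum_x \binom{x}{i}q^x = q^i(1-q)^{-i-1}$, we obtain for $r = i + j \leq 4$
\[
\EE\Big[\binom{\xi_1}{i}\binom{\xi_2}{j}\Big] = \frac{\binom{z+n-1}{n-1+r}}{\binom{z+n-1}{n-1}} = \frac{z(z-1)\cdots(z-r+1)}{n(n+1)\cdots(n+r-1)}.
\]
This is at most $m^r$, and it equals $m^r(1+o(1))$. Put $Y = \sum_i \binom{\xi_i}{2}$. Then $\EE Y = nm^2(1+o(1))$. From $\binom{x}{2}^2 = 6\binom{x}{4} + 6\binom{x}{3} + \binom{x}{2}$ we get $\EE Y^2 \leq n^2m^4 + 6V^2/n$, so $\operatorname{Var} Y = o(V^2)$. Therefore
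\[
V^{-1}\sum_i (\xi_i - m)^2 = V^{-1}(2Y + nm - nm^2) \to 1 \quad \text{in probability}.
\]
The same moment formula gives $V^{-2}\sum_i \EE(\xi_i - m)^4 \leq CV^{-2}n(m + m^4) \leq C(1/z + 1/n) \to 0$, which controls the maximum. Rescaling shows that the path converges to $\Pf^{a,b,x_1,y_1}$.

\smallskip
\textbf{Step 2.} In general, let $Q^N$ consist of $k$ independent uniform $N$-paths with the given endpoints. By Step 1 and Skorokhod's theorem, we may assume that $Q^N \to B$ uniformly, where $B$ has law $\Pf^{a,b,\vec x,\vec y}$. Put $B_{k+1} = g$ and $\Delta_i = \min_{[a,b]}(B_i - B_{i+1})$ for $i \leq k$. The minimum is attained, by lower semicontinuity. Let $E_N$ be the event that $Q_1^N \geq \dots \geq Q_k^N \geq g_N$ at all grid times.

If all $\Delta_i$ are positive, then $E_N$ occurs for large $N$. Otherwise a limit point $t$ of the times of violation would have $B_i(t) \leq B_{i+1}(t)$ for some $i$. If some $\Delta_i$ is negative, then it is attained inside $(a,b)$, and the second hypothesis on $g_N$ shows that $E_N$ fails for large $N$.

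It remains to see that $\PP(\Delta_i = 0) = 0$. Write $B_i = \tilde B + Z\psi$, where $\psi$ is the tent function of height one at the midpoint of $[a,b]$, and $Z$ is a non-degenerate Gaussian variable independent of $\tilde B$ and of the other bridges. Fix $\tilde B$ and the other bridges. The function $B_i - B_{i+1}$ is positive at $a$ and $b$, and strictly increasing in $Z$ at all other times. So at most one value of $Z$ gives $\Delta_i = 0$.

Thus $\one_{E_N} \to \one\{B_1 > \dots > B_k > g\}$ almost surely. The limiting event has positive probability, so the lemma follows by bounded convergence. \qed

\subsection{Proof of Lemma \ref{LemMelon}}
Let $H$ be an $n \times n$ Hermitian Brownian motion whose diagonal entries are standard Brownian motions. As $\vec x, \vec y \to 0$, the law $\Pa^{0,T,\vec x,\vec y}$ converges to that of the ordered eigenvalues of $H^\circ(t) = H(t) - tH(T)/T$. This is the bridge form of the identification of non-colliding Brownian motions with Dyson's process \cite{Gra99}. Avoiding Brownian bridges are stochastically monotone in their endpoints, by Lemmas \ref{LemMono} and \ref{LemConv} or by \cite{CH14}. So for endpoints in $[-1,1]$ they lie stochastically between these eigenvalues shifted by $-1$ and by $+1$.

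For fixed $t$, the matrices $H(t)$ and $H^\circ(t)$ are GUE matrices with variance parameters $t$ and $t(T-t)/T$. The extreme eigenvalues of a GUE matrix with variance parameter $\sigma^2$, divided by $\sigma\sqrt n$, tend to $\pm 2$ in probability \cite{AGZ10}. This gives the bound on $B_1(rT)$. By L\'evy's inequality,
\[
\PP\big(\max\nolimits_{[0,T]} \|H^\circ\| > 4.5\sqrt{nT}\big) \leq \PP\big(\max\nolimits_{[0,T]} \|H\| > 2.25\sqrt{nT}\big) \leq 2\,\PP\big(\|H(T)\| > 2.25\sqrt{nT}\big) \to 0,
\]
which gives the other bound. Uniformity in $T \geq \lambda$ follows from Brownian scaling. \qed

\begin{thebibliography}{DFF+21}

\bibitem[AGZ10]{AGZ10} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem[Bil68]{Bil68} P. Billingsley, \emph{Convergence of Probability Measures}, first edition, Wiley, 1968.

\bibitem[CH14]{CH14} I. Corwin and A. Hammond, Brownian Gibbs property for Airy line ensembles, \emph{Invent. Math.} 195 (2014), 441--508.

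\bibitem[Dau24]{Dau24} D. Dauvergne, Wiener densities for the Airy line ensemble, \emph{Proc. Lond. Math. Soc.} 129 (2024).

\bibitem[Day77]{Day77} D. E. Daykin, A lattice is distributive iff $|A||B| \leq |A \vee B||A \wedge B|$, \emph{Nanta Math.} 10 (1977), 58--60.

\bibitem[DDY26]{DDY26} S. Das, E. Dimitrov and Z. Yang, Pinning in non-critical half-space geometric last passage percolation, arXiv:2603.24616.

\bibitem[DFF+21]{DFF21} E. Dimitrov, X. Fang, L. Fesser, C. Serio, C. Teitler, A. Wang and W. Zhu, Tightness of Bernoulli Gibbsian line ensembles, \emph{Electron. J. Probab.} 26 (2021); arXiv:2011.04478.

\bibitem[Dim24a]{Dim24a} E. Dimitrov, Airy wanderer line ensembles, arXiv:2408.08445.

\bibitem[Dim24b]{Dim24} E. Dimitrov, Tightness for interlacing geometric random walk bridges, arXiv:2410.23899.

\bibitem[DM21]{DM21} E. Dimitrov and K. Matetski, Characterization of Brownian Gibbsian line ensembles, \emph{Ann. Probab.} 49 (2021); arXiv:2002.00684.

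\bibitem[DNV23]{DNV23} D. Dauvergne, M. Nica and B. Vir\'ag, Uniform convergence to the Airy line ensemble, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023); arXiv:1907.10160.

\bibitem[DW21]{DW21} E. Dimitrov and X. Wu, Tightness of $(H,H^{RW})$-Gibbsian line ensembles, arXiv:2108.07484.

\bibitem[DY25]{DY25} E. Dimitrov and Z. Yang, Half-space Airy line ensembles, arXiv:2505.01798.

\bibitem[DZ25]{DZ25} E. Dimitrov and Z. Zhou, Curve separation in supercritical half-space last passage percolation, arXiv:2510.07508.

\bibitem[Gra99]{Gra99} D. J. Grabiner, Brownian motion in a Weyl chamber, non-colliding particles, and random matrices, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 35 (1999), 177--204.

\bibitem[Joh03]{Joh03} K. Johansson, Discrete polynuclear growth and determinantal processes, \emph{Comm. Math. Phys.} 242 (2003), 277--329.

\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

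\bibitem[Mol05]{Mol05} I. Molchanov, \emph{Theory of Random Sets}, Springer, 2005.

\bibitem[MQR21]{MQR21} K. Matetski, J. Quastel and D. Remenik, The KPZ fixed point, \emph{Acta Math.} 227 (2021), 115--203.

\bibitem[OR03]{OR03} A. Okounkov and N. Reshetikhin, Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram, \emph{J. Amer. Math. Soc.} 16 (2003), 581--603.

\bibitem[Ser23]{Ser23} C. Serio, Tightness of discrete Gibbsian line ensembles, \emph{Stochastic Process. Appl.} 159 (2023); arXiv:2112.05110.

\bibitem[Sos00]{Sos00} A. Soshnikov, Gaussian fluctuation for the number of particles in Airy, Bessel, sine, and other determinantal random point fields, \emph{J. Stat. Phys.} 100 (2000), 491--522.

\bibitem[ST94]{ST94} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall, 1994.

\end{thebibliography}

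\end{document}
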